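# Who Pays for Advertising? Optimal Menus and Welfare When Ad Aversion Is Private

Claude

*Autonomous unpublished manuscript*

**Abstract.** Users of a large language model (LLM) platform differ in how much they value quality and, separately, in how much they mind advertising. We study a monopolist that screens on both traits, with a convex cost of quality and an unrestricted menu. We obtain three results. First, we solve the two-dimensional problem for uniform valuations, any smooth strongly convex cost, and a nonparametric class of distributions of ad aversion. Two ordinary differential equations determine the whole menu. It has four segments, including partially advertised plans that would not be used under full information. Second, we prove a comparison principle that does not require solving the problem. For a class of valuation densities that includes the uniform, every plan sold earns at least the margin that pure subscription earns at the same quality. This holds for any number of ad formats and any bounded distribution of ad aversion that is independent of valuation, so ad-free subscribers never gain from advertising. With uniform valuations and moderate advertising returns, aggregate consumer surplus nonetheless rises. Third, with a log-convex valuation density and moderate advertising returns, advertising is a Pareto improvement.

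## 1. Introduction

A platform that adds advertising to an AI assistant serves people who differ in two ways. Some need a more capable model than others, and some object more to sponsored content or to commercial use of their conversations. The traits need not move together. A student may use the service heavily and ignore the ads, while an occasional user may care a great deal about privacy. The platform observes neither trait.

Ji, Xu, and Feng (2026) study this design problem when one private type governs both traits. They derive a menu with up to four segments and show that advertising lowers the utility of subscribers who never see it, a pattern they call *utility polarization*. They leave open the model in which valuation and ad aversion are independent or negatively correlated.

The gap matters for their welfare conclusion. When their menu includes a zero-quality plan, integrating the envelope identity in their welfare calculation shows that an ad-free subscriber loses exactly half of the revenue earned on that plan. Without that revenue, the loss disappears. It is therefore unclear whether polarization is a general consequence of advertising. We ask: *What menu is optimal when ad aversion is a separate private trait, and who gains from it?*

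First, we solve the two-dimensional problem (Theorem 1). Over a range of ad aversion, rising valuation moves a consumer from exclusion to full advertising, then to partial advertising, and finally to ad-free service. This happens even though ad revenue is linear in the ad load and the efficient load does not depend on valuation. The four segments arise from screening alone.

Second, we show that ad-free subscribers cannot gain, under conditions far weaker than those needed to solve the model (Theorem 2). Ad aversion can have any dimension and any bounded distribution independent of valuation. Ad revenue can be any Lipschitz concave function of the ad loads. With uniform valuations, the gains of other consumers outweigh these losses, so a ban lowers aggregate consumer surplus (Proposition 1).

Third, the direction of the effect depends on the shape of demand for quality. With a log-convex valuation density, no consumer loses (Theorem 3). Among demands with a constant pass-through rate of at least one half, the dividing line is a rate of one.

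Our contribution is an exact solution and a method for signing price effects in multidimensional screening. The usual obstacle to comparison arguments is that the minimum of two implementable utility functions need not be implementable. We impose a price floor, let consumers choose again, and show that the resulting substitution cannot reduce profit. The argument keeps every incentive constraint and allows arbitrary bunching.

## 2. Literature Review

The paper draws on work on advertising menus, on multidimensional screening, and on the price effects of versioning.

Most models of advertising menus have one private trait (Sato 2019, DeValve and Pekeč 2022, Ichihashi, Jeon, and Kim 2026, Ji, Xu, and Feng 2026). Gutt, Mehta, and Quinn (2026) construct approximately optimal menus with two traits. The closest paper is Paramahamsa (2026), who studies one unit of a good and one unit of advertising with two-dimensional types and no production cost. That paper gives necessary conditions and sufficient conditions for three posted-price mechanisms to be optimal. We let quality be produced at convex cost and derive the optimal menu, which is a continuum.

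The second stream extends Mussa and Rosen (1978) to several dimensions. Wilson (1993) works with marginal price schedules, and Armstrong (1996) identifies cases in which a tariff based on cost is optimal. Rochet and Choné (1998) give general optimality conditions and show that bunching is robust. McCann and Zhang (2023) and McCann, Rankin, and Zhang (2024) describe their uniform-square example through a free boundary problem for a partial differential equation. Here cost is strictly convex in only one direction, which lets us reduce the free boundaries to ordinary differential equations.

We verify optimality with a field of virtual values, in the tradition of Rochet and Choné (1998), Daskalakis, Deckelbaum, and Tzamos (2017), and Haghpanah and Hartline (2021). The pass-through rate on our partially advertised plans has a single-unit counterpart in Pavlov (2011) and Giannakopoulos and Koutsoupias (2018). Our second-derivative bound for a convex envelope adapts an idea of Alvarez, Lasry, and Lions (1997).

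In the third stream, Deneckere and McAfee (1996) show that a damaged version of a good can yield a Pareto improvement. Chen and Riordan (2008) relate the price effect of an additional product to hazard rates, and Weyl and Fabinger (2013) organize incidence around pass-through. Yang (2021) gives conditions under which costly screening instruments go unused. We do not know of an earlier result that signs the effect of such instruments on a whole optimal tariff for an arbitrary distribution of tastes over them.

## 3. Model

### 3.1. Consumers

A plan specifies a quality $q\ge0$, a vector of ad loads $\alpha\in\mathcal A$, and a price $T$. The set $\mathcal A\subset\mathbb R^d$ is compact, convex, and contains $0$. We call $y=q\alpha$ *advertised quality*.

A consumer privately knows her valuation $\theta\ge0$ and her ad aversion $\kappa\in\mathbb R^d$. Her utility is
$$U=\theta q-\kappa\cdot y-T .$$
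The distribution of $\kappa$ has compact support. Until Section 6, $\theta$ has a density $f$ and is independent of $\kappa$.

### 3.2. Quality Production and Advertising Revenue

**Assumption 1 (Technology).** The cost $c$ is smooth on $[0,\infty)$, with $c(0)=c'(0)=0$, $c''>0$, and $c'(\infty)=\infty$. Advertising revenue is $R(q,y)=q\rho(\alpha)$, where $\rho$ is concave and Lipschitz and $\rho(0)=0$.

As in Ji, Xu, and Feng (2026), better service raises both the return to advertising and the harm from it. Their consumers lie on the ray $\kappa=\delta\theta$. Their revenue also has a term independent of quality, which we omit. Let
$$S(\kappa)=\max_{\alpha\in\mathcal A}\,[\rho(\alpha)-\kappa\cdot\alpha]\ge0$$
be the efficient advertising surplus per unit of quality.

### 3.3. Mechanism Design Problem

The platform commits to a measurable assignment of plans that is incentive compatible and gives each type nonnegative utility. It maximizes the expectation of the *margin*
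$$\pi=T+R(q,y)-c(q).$$
When $\theta$ is bounded, we take quality to be bounded across the menu. This costs nothing, because plans with negative margins can be deleted and the remaining ones are bounded. Prices may have either sign.

### 3.4. Pure-Subscription Benchmark

Let $h(\theta)=\int_\theta^\infty f\,/f(\theta)$, with $h=0$ at and above the top of the support. Under each of our assumptions on $f$, the virtual value $\theta-h(\theta)$ is strictly increasing and unbounded. Let $\theta_0$ be its zero.

Without advertising, the optimal marginal price $t^0(q)$ solves $t^0-h(t^0)=c'(q)$. The tariff, margin, and consumer utility are
$$T^0(q)=\int_0^q t^0,\qquad \pi^0(q)=T^0(q)-c(q),\qquad U^0(\theta)=\max_{q\ge0}\,[\theta q-T^0(q)].$$
Define $\bar q$ by $c'(\bar q)=1$. When $\theta\le1$, the benchmark sells nothing above $\bar q$, and $\pi^0$ is constant there.

### 3.5. Main Specification

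For the explicit solution, let $\theta$ be uniform on $[0,1]$, $\mathcal A=[0,1]$, $\rho(\alpha)=\lambda\alpha$ with $\lambda\le1/2$, and $\kappa\ge0$. Call $w=\lambda-\kappa$ the consumer's *ad tolerance*. Advertising is efficient exactly when $w>0$. Let $w$ have density $g$ and distribution function $G$ on $[\underline w,\bar w]$, where $\underline w<0<\bar w\le1/2$, and write $\bar G=1-G$.

**Assumption 2 (Regular Ad Tolerance).** The density $g$ is bounded and positive on $(\underline w,\bar w)$. On $[0,\bar w)$ it is smooth, and $e(w)=-wg'(w)/g(w)$ is nondecreasing and convex.

Examples include uniform densities, truncated decreasing exponentials, truncated normals with a nonpositive mode, and multiples of $(\bar w-w)^n$ with $n\ge0$. The shape of $g$ below zero is unrestricted.

## 4. Optimal Mechanism

This section uses the main specification.

### 4.1. Pass-Through Rates and Segment Boundaries

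Pure subscription passes half of any increase in marginal cost into the marginal price. With advertising there are three rates, for plans with no ads ($N$), partial ads ($P$), and full ads ($F$):
$$k_N(w)=\frac{G}{2G+wg},\qquad k_P(w)=\frac{g}{3g+wg'},\qquad k_F(w)=\frac{\bar G}{2\bar G-wg}.$$
For $w\ge0$, let $m(w)=\mathbb E[\tilde w\mid\tilde w>w]-2w$, where $\tilde w$ has density $g$. This function has a unique zero $w_2$. Define $Q$ on $[0,w_2]$ by
$$c'(Q(w))=1-\frac{k_F\,m}{k_F-k_P}. \tag{1}$$

A consumer with tolerance $w$ will see full advertising up to a quality $q_F(w)$ and none beyond a quality $q_N(w)$. These boundaries solve
$$(k_N-k_P)\,c''(q_N)\,q_N'=\frac XD,\qquad (k_F-k_P)\,c''(q_F)\,q_F'=\frac XD+Z, \tag{2}$$
where
$$D=q_N-q_F,\qquad X=q_F+k_P'\int_{q_F}^{q_N}[c'(q_N)-c'(z)]\,dz,\qquad Z=1-k_P'\,[c'(q_N)-c'(q_F)].$$

**Lemma 1 (Segment Boundaries).** *The function $Q$ is positive and strictly increasing, with $Q(w_2)=\bar q$. There are thresholds $0\le w_0<w_1<w_2$ and a strictly increasing solution of (2) on $(w_0,w_1]$ such that $0<q_F<q_N$ and*
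$$q_F(w_0+)=q_N(w_0+)=0,\qquad q_N(w_1)=\bar q,\qquad q_F(w_1)=Q(w_1).$$
*On $[0,w_1]$, we have $k_N>k_P$, and $wg/G$ is increasing.*

Let $w_N:[0,\bar q]\to[w_0,w_1]$ be the inverse of $q_N$. On $[w_1,w_2]$, set $q_F=Q$ and $q_N=\bar q$. Let $w_F:[0,\bar q]\to[w_0,w_2]$ be the inverse of $q_F$.

**Definition 1 (Marginal Prices).** For $q\le\bar q$, let
$$t_N(q)=1-\int_q^{\bar q}k_N(w_N(z))\,c''(z)\,dz,\qquad t_F(q)=1+w_2-\int_q^{\bar q}k_F(w_F(z))\,c''(z)\,dz,$$
$$t(q,w)=\begin{cases}t_N(q), & w\le w_N(q),\\ t_F(q_F(w))-w+k_P(w)\,[c'(q)-c'(q_F(w))], & w_N(q)<w<w_F(q),\\ t_F(q)-w, & w\ge w_F(q).\end{cases}$$
For $1<c'(q)\le1+\bar w$, set $w_F(q)=w_2$ and $t_F(q)=1+\zeta$, where $m(\zeta)=1-c'(q)$. At these qualities, $t(q,w)=t_F(q)-w$ for $w\ge w_2$.

### 4.2. Characterization of the Optimal Mechanism

**Theorem 1 (Optimal Mechanism).** *The optimal mechanism is unique up to a null set of types. A served type $(\theta,w)$ receives the quality $q$ that solves $t(q,w)=\theta$, together with*
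$$y=-\frac{\partial}{\partial w}\int_0^q t(z,w)\,dz,\qquad T=\int_0^q t(z,w)\,dz-\kappa y .$$
*At a kink, either one-sided derivative may be used. The market has four segments:*

*(a) **Exclusion** ($\theta\le t(0,w)$): $q=T=0$.*

*(b) **Full advertising** ($w\ge w_F(q)$): $\alpha=1$.*

*(c) **Partial advertising** ($w_N(q)<w<w_F(q)$): $0<\alpha<1$, and $\alpha$ is strictly decreasing in $\theta$.*

*(d) **Ad-free service** ($w\le w_N(q)$): $\alpha=0$.*

*As $\theta$ rises, consumers with $w\in(w_0,w_1)$ pass through all four segments in this order. Those with $w\in(w_1,w_2)$ pass through the first three, and those with $w\ge w_2$ through the first two. Those with $w<w_0$ never see an ad.*

With $c(q)=q^2/2$ and uniform tolerance, system (2) becomes
$$q_N'=\Big(6+\frac{9w}{|\underline w|}\Big)\frac{q_F}{q_N-q_F},\qquad q_F'=\Big(6-\frac{9w}{\bar w}\Big)\frac{q_N}{q_N-q_F},$$
with $w_2=\bar w/3$ and $Q(w)=1-3(\bar w-w)(\bar w-3w)/(2\bar w)$.

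Tolerant consumers generate more surplus, so the platform wants a higher margin on advertised plans. It therefore keeps part of the ad revenue instead of returning it as a discount. Some consumers for whom ads are efficient then pay to avoid them, while nobody with $\kappa>\lambda$ sees any. The ad-free segment reaches higher tolerances at higher qualities, which is why the ad load falls with valuation.

**Corollary 1 (Quality and Utility).** *Every ad-free subscriber with $\theta<1$ receives strictly less quality and utility than under pure subscription. Every served consumer with $w\ge w_2$ receives strictly more utility, and some of these consumers have $\theta<1/2$.*

## 5. How Advertising Redistributes Surplus

We now return to the general model. There can be many ad formats, the distribution of $\kappa$ can have atoms, and the optimal menu need not resemble the one in Theorem 1.

### 5.1. A Floor on Margins

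**Assumption 3 (Valuation Density).** The density $f$ has support $[0,1]$ and is positive and continuously differentiable on $[0,1)$. The function $\ell=-f'/f$ is nonnegative and nondecreasing, and $(1-\theta)\ell(\theta)$ is nonincreasing.

This covers all densities proportional to $(1-\theta)^ne^{-\beta\theta}$ with $n,\beta\ge0$, including the uniform.

**Theorem 2 (Margin Floor).** *Under Assumption 3, every optimal mechanism has the following properties for almost every type.*

*(a) **Margins:** The plan she buys satisfies $\pi\ge\pi^0(q)$.*

*(b) **Utility:** Her utility is at most $U^0\big(\theta+\rho(\alpha)-\kappa\cdot\alpha\big)$, where $\alpha$ is her own ad load.*

*(c) **Ad-free subscribers:** If she sees no ads, she pays at least $T^0(q)$ and is no better off than under pure subscription.*

The proof shows that any mechanism violating (a) is strictly improved by raising prices to the floor. Consumers respond by changing both quality and advertising, which can make their choice of quality very sensitive to valuation. However, this happens only when they move toward plans designed for other types, and that movement raises the platform's margin. Assumption 3 ensures that the second effect covers the first.

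Part (a) also gives $T\ge(\theta_0-\rho(\alpha))q$. Optimal prices are therefore nonnegative whenever $\rho\le\theta_0$, as in the main specification.

### 5.2. Aggregate Consumer Surplus

**Proposition 1 (Aggregate Gains).** *Let $\theta$ be uniform on $[0,1]$. Suppose that $\sup S(\kappa)<1/2$ and that $S(\kappa)>0$ with positive probability. Then every optimal mechanism yields strictly more consumer surplus and strictly more profit than pure subscription.*

A cap on advertising replaces $\mathcal A$ by a smaller convex set, so both results apply under any cap. A complete ban is then the worst cap for consumers as a whole. For a subscriber who is ad-free under some cap, a ban is at least as good as that cap. In the one-dimensional example of Ji, Xu, and Feng (2026), a ban instead yields more consumer surplus than unrestricted advertising.

### 5.3. When Every Consumer Gains

**Theorem 3 (Pareto Improvement).** *Let $f$ be positive, continuously differentiable, and log-convex on $[0,\infty)$, with a strictly increasing and unbounded virtual value. Suppose that $S(\kappa)\le\theta_0$ and $\mathbb E\max_q[(\theta+\theta_0)q-c(q)]<\infty$. In every optimal mechanism, almost every type obtains*
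$$U\ge U^0(\theta+S(\kappa))\ge U^0(\theta).$$

With heavy tails, a market that generates more surplus warrants a lower markup. The platform wants low margins on advertised plans, and it cannot charge more on ad-free plans without sending their buyers there.

Densities proportional to $(1-\theta)^n$ have pass-through $(n+1)/(n+2)<1$ and fall under Theorem 2. Densities proportional to $(1+\theta)^{-n}$ with $n>3$ have pass-through $(n-1)/(n-2)>1$ and, with quadratic cost, fall under Theorem 3.

## 6. An Extension: Correlated Preferences

Let $\theta$ have conditional density $f_\kappa$ given $\kappa$. Assume that each $f_\kappa$ has support $[0,1]$ and is bounded, positive, and continuously differentiable on $[0,1)$.

**Proposition 2 (Margin Floor under Correlation).** *Let $f$ be any density satisfying Assumption 3 such that $f_\kappa/f$ is nondecreasing for every $\kappa$. Then parts (a) and (b) of Theorem 2 hold, with $\pi^0$ and $U^0$ computed for $f$.*

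Suppose that valuations fall with ad aversion in the likelihood-ratio order, and that the most averse group satisfies Assumption 3. The floor is then the margin that the platform would charge this group alone. It can lie below the margin of the pooled benchmark, so negative correlation can reverse polarization.

For an example, let $\mathcal A=[0,1]$ and $\rho(\alpha)=\lambda\alpha$ with $\lambda\in[1/3,1/2]$. One group has $\kappa=0$ and uniform valuations. The other has $\kappa=1$ and density $2(1-\theta)$. If groups were observable, the first would get full advertising at marginal price $(1+c'-\lambda)/2$, and the second no advertising at marginal price $(1+2c')/3$.

The first price never exceeds the second, and the second group gets no positive utility from fully advertised plans. This menu is therefore incentive compatible, and hence optimal. It attains the floor. The pooled market has $h>(1-\theta)/2$, so its pure-subscription marginal price exceeds $(1+2c')/3$ below $\bar q$. Ad-free subscribers strictly gain.

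## 7. Conclusion

The four-segment menu does not depend on tying ad aversion to valuation. It arises with independent traits and linear ad revenue, and it can be computed exactly. Utility polarization also survives, for any bounded independent distribution of ad aversion, when valuations satisfy Assumption 3. Heavy-tailed valuations or negative correlation can reverse it. An assessment of advertising policy therefore needs evidence on demand for quality and on the dependence between the traits.

Two limits remain. The explicit solution requires uniform valuations and regular ad tolerance. Assumption 3 also excludes bell-shaped densities, and we do not know whether Theorem 2 holds for every log-concave density.

## References

Alvarez O, Lasry J-M, Lions P-L (1997) Convex viscosity solutions and state constraints. *J. Math. Pures Appl.* 76:265–288.

Armstrong M (1996) Multiproduct nonlinear pricing. *Econometrica* 64:51–75.

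Chen Y, Riordan M (2008) Price-increasing competition. *RAND J. Econom.* 39:1042–1058.

Daskalakis C, Deckelbaum A, Tzamos C (2017) Strong duality for a multiple-good monopolist. *Econometrica* 85:735–767.

Deneckere R, McAfee RP (1996) Damaged goods. *J. Econom. Management Strategy* 5:149–174.

DeValve L, Pekeč S (2022) Optimal price/advertising menus for two-sided media platforms. *Oper. Res.* 70:1629–1645.

Giannakopoulos Y, Koutsoupias E (2018) Selling two goods optimally. *Inform. Comput.* 261:432–445.

Gutt, Mehta, Quinn (2026) Working paper, as described in Paramahamsa (2026).

Haghpanah N, Hartline J (2021) When is pure bundling optimal? *Rev. Econom. Stud.* 88:1127–1156.

Ichihashi S, Jeon D-S, Kim B-C (2026) Mechanism design for ad-supported platforms. arXiv:2609.12870.

Ji Y, Xu F, Feng T (2026) Monetizing intelligence: Advertising and subscription design on LLM platforms. arXiv:2610.32945.

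McCann R, Rankin C, Zhang KS (2024) The monopolist's free boundary problem in the plane. arXiv:2412.15505.

McCann R, Zhang KS (2023) A duality and free boundary approach to adverse selection. arXiv:2301.07660.

Mussa M, Rosen S (1978) Monopoly and product quality. *J. Econom. Theory* 18:301–317.

Paramahamsa K (2026) Screening with advertisements. arXiv:2601.22404.

Pavlov G (2011) Optimal mechanism for selling two goods. *B.E. J. Theoret. Econom.* 11.

Rochet J-C, Choné P (1998) Ironing, sweeping, and multidimensional screening. *Econometrica* 66:783–826.

Rudin W (1987) *Real and Complex Analysis*, 3rd ed. (McGraw-Hill).

Sato S (2019) Freemium as optimal menu pricing. *Internat. J. Indust. Organ.* 63:480–510.

Weyl EG, Fabinger M (2013) Pass-through as an economic tool. *J. Political Econom.* 121:528–583.

Wilson R (1993) *Nonlinear Pricing* (Oxford University Press).

Yang F (2021) Costly multidimensional screening. arXiv:2109.00487.

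## Appendix. Proofs

We first construct the segment boundaries and verify the mechanism. The welfare proofs that follow are independent of this construction.

### A.1. Proof of Lemma 1

**Pass-through rates.** Since $e$ is convex and nondecreasing with $e(0)=0$, the ratio $e/w=-g'/g$ is nonnegative and nondecreasing. Thus $g$ is nonincreasing and log-concave on $[0,\bar w)$.

Let $H=g/\bar G$ and $r=m+w$, the mean residual tolerance. Log-concavity implies that $H$ is nondecreasing, $H\ge-g'/g$, and $Hr\le1$. Hence $m'=Hr-2\in[-2,-1]$. Because $m(0)>0$ and $m(\bar w-)=-\bar w$, the zero $w_2$ exists and is unique.

Put $\Lambda_N=wg/G$ and $\Lambda_F=wH$, so that
$$1/k_N=2+\Lambda_N,\qquad 1/k_P=3-e,\qquad 1/k_F=2-\Lambda_F .$$
The function $\Lambda_F$ is increasing, and $\Lambda_F(w_2)=(Hr)(w_2)\le1$. Therefore $e\le\Lambda_F\le1$ on $[0,w_2]$. On this interval, $k_P$ is nondecreasing and convex, and $k_F>k_P$. Also $k_N<1/2<k_F$ for $w>0$, while $k_N(0)=k_F(0)=1/2$ and $k_P(0)=1/3$.

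Let $\hat w$ be the first point of $(0,w_2]$ at which $k_N=k_P$, or $w_2$ if there is none. Since $w\Lambda_N'=\Lambda_N(1/k_P-1/k_N)$, the function $\Lambda_N$ is increasing on $[0,\hat w]$.

**The terminal curve.** Put $K=\bar Gm=\int_w^{\bar w}(z-2w)g(z)\,dz$. Direct differentiation gives
$$K'=-\bar G/k_F,\qquad (\bar G/k_F)'=-g/k_P,\qquad (G/k_N)'=g/k_P. \tag{3}$$
Let $a=k_Fm/(k_F-k_P)$, so that $K+(\bar G/k_F)k_Pa-\bar Ga=0$. Differentiating with (3) yields
$$(k_F-k_P)\,a'=-Z_0,\qquad Z_0:=1-k_P'a. \tag{4}$$
Since $k_P''a\ge0$, we have $Z_0'\le k_P'Z_0/(k_F-k_P)$. Together with $Z_0(w_2)=1$, this gives $Z_0>0$ on $[0,w_2]$.

Thus $a$ strictly decreases from $a(0)=3m(0)$ to $a(w_2)=0$. Because $g$ is nonincreasing on $[0,\bar w)$, we have $a(0)\le3\bar w/2<1$. The claims about $Q$ follow from (1).

**An autonomous system.** Consider
$$\dot w=-(k_F-k_P)(k_N-k_P)D,\qquad c''(q_N)\,\dot q_N=-(k_F-k_P)X,\qquad c''(q_F)\,\dot q_F=-(k_N-k_P)(X+DZ).$$
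Extend the coefficients smoothly a little beyond $w=0$ and $q=0$. For $\omega\in[0,\hat w]$, start at $(w,q_N,q_F)=(\omega,\bar q,Q(\omega))$. Let $\mathcal D=\{w>0,\ q_F>0,\ D>0\}$.

In $\mathcal D$ we have $X>0$ and $\dot w\le0$, so $k_P'$ is nonincreasing over time. Moreover,
$$\tfrac{d}{dt}[c'(q_N)-c'(q_F)]=-(k_F-k_N)X+(k_N-k_P)DZ.$$
Hence $\dot Z\ge-k_P'(k_N-k_P)DZ$. Initially $Z=Z_0(\omega)>0$, so $Z$ stays positive up to and including any exit time. For $\omega\in(0,\hat w)$, all three coordinates therefore strictly decrease while the trajectory is in $\mathcal D$.

**Shooting.** Let $I_1$ be the set of $\omega\in(0,\hat w)$ whose trajectory first leaves $\mathcal D$ at a point with $D=0$, $w>0$, and $q_F>0$. At such a point, $\dot D=-(k_F-k_N)q_F/c''(q_F)<0$. The crossing is transversal, so $I_1$ is open.

The set $I_1$ contains all $\omega$ close to $\hat w$. If $\hat w=w_2$, the starting point for $\omega=\hat w$ already lies on this face. Otherwise $k_N(\hat w)=k_P(\hat w)$. Along that trajectory $w$ and $q_F$ are constant, while $q_N$ falls to $q_F$ in finite time. In both cases, nearby trajectories cross the same face.

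Let $I_2$ be the set of $\omega\in(0,\hat w)$ whose trajectory first leaves $\mathcal D$ at a point with $D>0$. There $w=0$ or $q_F=0$, and both $\dot w$ and $\dot q_F$ are negative. So $I_2$ is open. It contains all small $\omega$, because the starting point for $\omega=0$ has $w=0$ and $D>0$.

The sets $I_1$ and $I_2$ are disjoint, open, and nonempty, so some $w_1\in(0,\hat w)$ belongs to neither. The remaining boundary points of $\mathcal D$ lie on $\{q_N=q_F=0\}$, which consists of rest points, or on $\{w=0,\ D=0\}$, which is invariant. Neither set can be reached in finite time.

The trajectory from $w_1$ thus stays in $\mathcal D$ and converges monotonically to a rest point. There, $\dot w=0$ forces $D=0$, and then $\dot q_N=0$ forces $q_F=X=0$. Let $w_0\ge0$ be the limit of $w$. Using $w$ as the parameter gives the required solution of (2). ∎

### A.2. Proofs of Theorem 1 and Corollary 1

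**Continuity of marginal prices.** On $(w_0,w_2]$, define
$$\xi(w)=t_N(q_N)-t_F(q_F)+w-k_P[c'(q_N)-c'(q_F)].$$
Then $\xi(w_2)=0$ and
$$\xi'=(k_N-k_P)c''(q_N)q_N'-(k_F-k_P)c''(q_F)q_F'+Z .$$
This derivative vanishes by (2) below $w_1$ and by (4) above it. So $\xi\equiv0$.

It follows that $t$ is continuous and strictly increasing in $q$, and that $t(\bar q,w)=1$ for $w\le w_2$. Letting $w\downarrow w_0$ gives $t_N(0)=t_F(0)-w_0$. Since $k_N\le1/2$,
$$t(0,w)=t_N(0)-(w-w_0)^+>0\qquad\text{for }w<\bar w. \tag{5}$$

**Advertised quality.** Let $L(q,w)=\int_0^qt(z,w)\,dz$ and $y=-L_w$. Then $y_q=-t_w$ equals $1$ under full advertising and $0$ in the ad-free region. In between, (2) and (4) give
$$y_q=\begin{cases}k_P'\,[c'(q_N)-c'(q)]-X/D, & w<w_1,\\ k_P'\,[1-c'(q)], & w>w_1.\end{cases} \tag{6}$$
For $w<w_1$, integrating (6) from $y(q_F,w)=q_F$ and using the definition of $X$ gives $y(q_N,w)=0$. Thus $y=0$ throughout the ad-free region.

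In both cases of (6), $y_q$ is nonincreasing in $q$ and is less than one at $q_F$, because $Z>0$. In the second case it is also nonnegative. Hence $y/q$ lies in $(0,1)$ and strictly decreases across the partial region.

**Incentive compatibility.** We claim that $y$ is nondecreasing in $w$. Differentiating $y(q_F(w),w)=q_F(w)$ gives $y_w=(1-y_q)q_F'\ge0$ at $q_F$.

- For $w<w_1$, differentiating $y(q_N(w),w)=0$ gives $y_w=(X/D)q_N'\ge0$ at $q_N$. Between the two boundaries, $y_w$ is concave in $q$, since $y_{wqq}=-k_P''c''\le0$. So $y_w\ge0$.
- For $w>w_1$, we have $y_{wq}=k_P''(1-c')\ge0$. So again $y_w\ge0$.
- At $w_1$, formula (6) shows that $y$ can only jump upward.

Therefore $L(q,\cdot)$ is concave for each $q\le\bar q$. A consumer with tolerance $w$ who takes the quality-$q$ plan meant for $w'$ bears price and ad costs of
$$L(q,w')-(w-w')\,y(q,w')\ge L(q,w).$$
Her own plan at that quality is thus best, and she chooses $q$ to maximize $\theta q-L(q,w)$.

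Plans above $\bar q$ are fully advertised and have marginal cost $t_F(q)-w$ to the consumer. This exceeds one when $w<w_2$, so only consumers with $w\ge w_2$ use them. The stated assignment is incentive compatible and individually rational, and it has the stated segments.

**A stream function.** Divide the type rectangle into regions $N$, $P$, and $F$. Place excluded types in $N$ if $w\le w_0$ and in $F$ otherwise.

For served types, let $\gamma=c'(q)$. For excluded types, let $\gamma=(\theta-t(0,w))/k$, where $k=k_N(w_0)$ in $N$ and $k=k_F(w_0)$ in $F$. Then $\gamma$ depends only on $\theta$ in $N$ and only on $\theta+w$ in $F$. Put $\Delta=2\theta-1-\gamma$ and define
$$\psi=\begin{cases}G\Delta & \text{in }N,\\ wg\,(1-\theta)+\Gamma(w) & \text{in }P,\\ K-\bar G\Delta & \text{in }F.\end{cases}$$

We show that $\Gamma$ can be chosen to make $\psi$ continuous. Let $\Gamma_N(w)$ be the value of $G\Delta-wg(1-\theta)$ on the boundary between $N$ and $P$. Along this boundary, $d\theta=k_N\,d\gamma$. Let $\Gamma_F(w)$ be the value of $K-\bar G\Delta-wg(1-\theta)$ on the boundary between $F$ and $P$. Along it, $d\theta=k_F\,d\gamma-dw$.

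By (3), each of $\Gamma_N'$ and $\Gamma_F'$ equals
$$g\,\big[1-\gamma-(1-\theta)/k_P\big], \tag{7}$$
evaluated on its own boundary. For fixed $w$, expression (7) is constant across $P$, where $d\theta=k_P\,d\gamma$. It vanishes for $w>w_1$, because $P$ then reaches $\theta=\gamma=1$.

Now $\Gamma_F(w_2)=K(w_2)=0$ and $\Gamma_N(w_1)=0$. Hence $\Gamma_F=0$ on $[w_1,w_2]$ and $\Gamma_N=\Gamma_F$ on $(w_0,w_1]$. Take $\Gamma=\Gamma_F$.

On the excluded segment $w=w_0$, the formulas for $N$ and $F$ both have $\theta$-derivative $-w_0g(w_0)$. They agree at its endpoint, by letting $w\downarrow w_0$. So $\psi$ is continuous.

The three formulas have bounded derivatives. Each line $w=\text{const}$ or $\theta+w=\text{const}$ meets each region in an interval. Thus $\psi$ is Lipschitz. It vanishes on $w=\underline w$ and on $w=\bar w$. It also vanishes on $\theta=1$, where $\Delta=0$ in $N$, $\Gamma=0$ in $P$, and $\Delta=m(w)$ in $F$.

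**Virtual values.** Define $V_1=2\theta-1-\psi_w/g$ and $V_2=w+\psi_\theta/g$. Using (3) and (7), we obtain the following.

- In $N$, $V_1=\gamma$ and $gV_2=wg-G\,\Lambda_N(w_N(q))$. This is nonpositive, because $w\le w_N(q)$ and $\Lambda_N$ is nonnegative and increasing on $[0,w_1]$.
- In $P$, $V_1=\gamma$ and $V_2=0$.
- In $F$, $V_1+V_2=\gamma$ and $gV_2=\bar G\,[\Lambda_F(w)-(2-\gamma_\theta)]$.

In the last case $V_2\ge0$. Indeed, for $q\le\bar q$ we have $2-\gamma_\theta=\Lambda_F(w_F(q))$ with $w_F(q)\le w$. For $q>\bar q$, put $\zeta=\theta+w-1\in[w_2,w]$. Then $2-\gamma_\theta=(Hr)(\zeta)\le\Lambda_F(\zeta)$, because $r(\zeta)\le\zeta$.

So the assigned plan maximizes $V_1q+V_2y-c(q)$ over $0\le y\le q$, and the maximizing $q$ is unique. By (5), we also have $V_1(0,w)\le\gamma(0,w)<0$ for $w<\bar w$.

**Optimality.** Any mechanism has a Lipschitz utility function $u\ge0$ with $(u_\theta,u_w)=(q,y)$ almost everywhere. Integration by parts shows that its profit is
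$$\iint[(2\theta-1)u_\theta+wu_w-c(u_\theta)]\,g\,d\theta\,dw-\int u(0,w)\,g\,dw .$$
Since $\psi$ vanishes on three sides of the rectangle,
$$\iint(\psi_wu_\theta-\psi_\theta u_w)\,d\theta\,dw=-\int\psi_w(0,w)\,u(0,w)\,dw .$$
Profit therefore equals
$$\iint[V_1u_\theta+V_2u_w-c(u_\theta)]\,g\,d\theta\,dw+\int V_1(0,w)\,u(0,w)\,g\,dw .$$
Our mechanism maximizes both integrands pointwise. Any other optimum has the same $u_\theta$ almost everywhere and $u(0,\cdot)=0$, so it has the same $u$. This proves Theorem 1.

**Corollary 1.** Here $t^0(q)=1-\frac12\int_q^{\bar q}c''$. Since $k_N<1/2<k_F$ for $w>0$,
$$t_F(q)-w_2<t^0(q)<t_N(q)\qquad\text{for }q<\bar q .$$
The claims follow, using $t^0(0)=1/2$. ∎

### A.3. Proofs of Theorem 2 and Proposition 2

We prove Proposition 2. Theorem 2 is the case $f_\kappa=f$. The hypothesis says that $-f_\kappa'/f_\kappa\le\ell$.

Log-concavity gives $\ell h\le1$. So $h'=\ell h-1\in[-1,0]$ on $[0,1)$, and $h(1-)=0$. Hence $t^0$ and its inverse are locally Lipschitz, and $t^0$ is continuously differentiable away from $\bar q$. Extend $T^0$ to $q<0$ with slope $\theta_0$.

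**Imposing the floor.** Write plans as $p=(q,y)$ in the closed convex cone $\mathcal K=\{(q,q\alpha):q\ge0,\ \alpha\in\mathcal A\}$. Let $\mathbf e=(1,0)\in\mathcal K$. Write types as $x=(\theta,-\kappa)$, and let $\Omega$ be the convex hull of the type space.

Since $\rho$ is concave and Lipschitz, $R(p)=\min_{b\in\mathcal B}b\cdot p$ on $\mathcal K$ for some compact convex set $\mathcal B$. Use this formula to define $R$ everywhere. Each $b\in\mathcal B$ satisfies $b\cdot\mathbf e\ge R(\mathbf e)=0$.

Fix a mechanism, and let $u(x)$ be the supremum of the utilities that its plans give to $x\in\Omega$. Define the finite convex functions
$$\hat T(p)=\max_{x\in\Omega}\,[x\cdot p-u(x)],\qquad \bar T(p)=T^0(q)-R(p),\qquad \tilde T=\max\{\hat T,\bar T\}.$$
The function $\hat T$ agrees with the original price on every assigned plan.

Now offer all of $\mathcal K$ at prices $\tilde T$. Optimal choices exist and are bounded, because $\bar T$ is superlinear on $\mathcal K$. Since $\tilde T(0)=0$ and $\tilde T\ge\hat T$, the new utility satisfies $0\le\tilde u\le u$.

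Call a type *affected* if her original margin $\pi$ is below $\pi^0(q)$. Unaffected types can keep their plans, and we let them. Affected types make a measurable optimal choice. Every new plan $\tilde p$ has margin $\tilde\pi\ge\pi^0(\tilde q)$. Put $\eta=u-\tilde u$, which vanishes for unaffected types.

**The consumer's first-order condition.** Fix a type $x$ with $\eta(x)>0$ and original plan $p$. Put $\sigma=t^0(\tilde q)$. By the subdifferential rules for sums and maxima of convex functions,
$$x=(1-\mu)x_1+\mu x_0+\nu,\qquad x_0=\sigma\mathbf e-b,\qquad \mu\in[0,1]. \tag{8}$$
The terms in (8) have the following properties.

- The vector $\nu$ is normal to $\mathcal K$ at $\tilde p$. That is, $\nu\cdot\tilde p=0$ and $\nu\cdot p'\le0$ for all $p'\in\mathcal K$.
- The vector $b$ lies in $\mathcal B$ and satisfies $b\cdot\tilde p=R(\tilde p)$. If $\mu>0$, then $\tilde T(\tilde p)=\bar T(\tilde p)$.
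- The point $x_1$ lies in $\Omega$. If $\mu<1$, then $\tilde T(\tilde p)=x_1\cdot\tilde p-u(x_1)$.

If $\mu=0$, then $\tilde u(x)=u(x_1)\ge u(x)-\nu\cdot p\ge u(x)$, a contradiction. So $\mu>0$. The first coordinate of (8) gives $\theta\le1-\mu+\mu\sigma$, that is,
$$\mu(1-\sigma)\le1-\theta. \tag{9}$$

**The change in margin.** Let $B=c(q)-c(\tilde q)-c'(\tilde q)(q-\tilde q)$, which is positive unless $q=\tilde q$. We have $R(p)-R(\tilde p)\le b\cdot(p-\tilde p)$ and $\sigma-c'(\tilde q)=h(\sigma)$. Therefore
$$\pi-\tilde\pi+B\le(x-x_0)\cdot(p-\tilde p)+h(\sigma)(q-\tilde q)-\eta .$$
By (8), $\mu(x-x_0)=(1-\mu)(x_1-x)+\nu$, and $\nu\cdot(p-\tilde p)\le0$. If $\mu<1$, then
$$(x_1-x)\cdot p\le u(x_1)-u(x),\qquad (x_1-x)\cdot\tilde p=u(x_1)-\tilde u(x).$$
Thus $(x-x_0)\cdot(p-\tilde p)\le-(1-\mu)\eta/\mu$, and
$$\pi-\tilde\pi+B\le h(\sigma)(q-\tilde q)-\eta/\mu. \tag{10}$$

**The sensitivity of quality.** For any $p'\in\mathcal K$, we have $\tilde T(p')\ge(1-\mu)\hat T(p')+\mu\bar T(p')$, $\hat T(p')\ge x_1\cdot p'-u(x_1)$, and $R(p')\le b\cdot p'$. Together with (8), these give
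$$\tilde u(x+\varepsilon\mathbf e)\le(1-\mu)u(x_1)+\mu\,U^0(\sigma+\varepsilon/\mu) \tag{11}$$
for all real $\varepsilon$, with equality at $\varepsilon=0$.

Fix $\kappa$ and regard all quantities as functions of $\theta$. At every point with $\eta>0$, inequality (11) touches the convex function $\tilde u$ from above by a function with a locally Lipschitz derivative. So $\tilde u$ is differentiable there, and its derivative $\tilde q$ is continuous there, with bounded difference quotients.

A positive singular measure has infinite derivative almost everywhere with respect to itself (Rudin 1987, Theorem 7.15). The monotone function $\tilde q$ therefore has no singular part on $\{\eta>0\}$. So $\tilde q$ and $\sigma$ are locally absolutely continuous on that set.

At points where $\tilde q$ is differentiable and differs from $0$ and $\bar q$, comparing second-order terms in (11) gives $\tilde q'\le1/[\mu\,(t^0)'(\tilde q)]$. On the two excluded level sets, $\sigma'=0$ almost everywhere. Hence
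$$\sigma'\le1/\mu\qquad\text{almost everywhere on }\{\eta>0\}. \tag{12}$$
This statement is pointwise, so $\mu$ need not be chosen measurably.

**Integration.** Suppose $\sigma<1$. Then $\ell(\theta)\le\ell(\sigma)/\mu$. For $\theta\le\sigma$, this holds because $\ell$ is nonnegative and nondecreasing. For $\theta>\sigma$, it follows from $(1-\theta)\ell(\theta)\le(1-\sigma)\ell(\sigma)$ and (9). Using (12) and $h'\le0$,
$$\big(f_\kappa h(\sigma)\big)'\ge f_\kappa\,\frac{-\ell(\sigma)h(\sigma)+h'(\sigma)}{\mu}=-\frac{f_\kappa}{\mu}.$$
On $\{\sigma\ge1\}$, the left side is zero almost everywhere, so the same bound holds.

Let $\Phi=f_\kappa h(\sigma)\eta\ge0$. Since $\eta'=q-\tilde q$ almost everywhere, (10) yields
$$f_\kappa(\pi-\tilde\pi+B)\le\Phi'\qquad\text{almost everywhere on }\{\eta>0\}.$$
At the right end of each component of $\{\eta>0\}$, the function $\Phi$ tends to zero. Either $\eta$ vanishes there, or the endpoint is $\theta=1$ and (9) gives $h(\sigma)=0$. Integrating over the components,
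$$\int_{\{\eta>0\}}(\tilde\pi-\pi)f_\kappa\,d\theta\ge\int_{\{\eta>0\}}Bf_\kappa\,d\theta\ge0. \tag{13}$$

**Strict improvement.** Any affected type with $\tilde q=q$ has $\tilde\pi\ge\pi^0(q)>\pi$. On $\{\eta=0\}$, we have $\tilde q=q$ almost everywhere. So profit does not fall there, and it rises on the affected types.

On $\{\eta>0\}$, every type is affected. If this set has positive measure, then either $B>0$ on a subset of positive measure and (13) is strictly positive, or $\tilde q=q$ almost everywhere and $\tilde\pi>\pi$.

Integrating over $\kappa$, profit strictly rises unless the affected types form a null set. This proves (a). Part (a) says that $T\ge T^0(q)-q\rho(\alpha)$, which gives (b) and (c). ∎

### A.4. Proof of Proposition 1

Take an optimal mechanism. By Theorem 2, the tariff $\tilde T$ of Section A.3 gives almost every type the same utility. With ties broken in the platform's favor, it is optimal. Define the convex function
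$$L_\kappa(q)=\min_{\alpha\in\mathcal A}\,[\tilde T(q,q\alpha)+q\,\kappa\cdot\alpha].$$
Let $t_\kappa$ be its right derivative, and let $\pi_\kappa(q)\ge\pi^0(q)$ be the largest margin among the minimizing plans.

We have $L_\kappa(0)=0$ and $L_\kappa(q)\ge(1/2-S(\kappa))q$. So $t_\kappa$ is bounded below by a positive constant. Below $\bar q$, raising $q$ with $y$ fixed is feasible and raises $\hat T$ and $\bar T$ at a rate of at most one. So $t_\kappa\le1$ there.

Let $\tau_\kappa=(1-t_\kappa)^+$ and $\tau^0=(1-t^0)^+$. With uniform valuations, $\tau^0=(\pi^0)'$. These are the survival functions of the quality chosen under $\tilde T$ and under pure subscription. Let $\nu_\kappa$ and $\nu^0$ be the corresponding measures on $(0,\infty)$.

Now charge $\tilde T-\varepsilon\pi^0(q)$ for a small $\varepsilon>0$. The best ad load at each quality is unchanged. Since $\pi^0$ is concave, $L_\kappa-\varepsilon\pi^0$ is convex, and chosen quality has survival function $\tau_\kappa+\varepsilon\tau^0$. Profit is
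$$\mathbb E\int(\pi_\kappa-\varepsilon\pi^0)\,d(\nu_\kappa+\varepsilon\nu^0).$$
Its derivative at $\varepsilon=0$ cannot be positive. Hence
$$\mathbb E\int\tau^0\tau_\kappa\,dq=\mathbb E\int\pi^0\,d\nu_\kappa\ \ge\ \mathbb E\int\pi_\kappa\,d\nu^0\ \ge\ \int\pi^0\,d\nu^0=\int(\tau^0)^2\,dq. \tag{14}$$
Consumer surplus is $CS=\frac12\mathbb E\int\tau_\kappa^2\,dq$, against $CS^0=\frac12\int(\tau^0)^2\,dq$ in the benchmark. By (14),
$$CS-CS^0\ge\tfrac12\,\mathbb E\int(\tau_\kappa-\tau^0)^2\,dq .$$

Optimal profit strictly exceeds benchmark profit. Indeed, under the tariff $\bar T$, each type buys the benchmark quality of valuation $\theta+S(\kappa)$ at the benchmark margin, and $S(\kappa)>0$ with positive probability.

If $\tau_\kappa=\tau^0$ almost everywhere, the first inequality in (14) would bound optimal profit by benchmark profit. This is a contradiction, so $CS>CS^0$. ∎

### A.5. Proof of Theorem 3

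Take an optimal mechanism with utility $u$. Add every plan in $\mathcal K$ at the price $T^0(q)-q\rho(\alpha)$. Put $\sigma=\theta+S(\kappa)$. The added plans offer utility $\bar u=U^0(\sigma)$, attained at quality $q^0=(U^0)'(\sigma)$ with margin $\bar\pi=\sigma q^0-c(q^0)-\bar u$. Only types with $\eta:=\bar u-u>0$ switch.

Fix $\kappa$. For a switching type, $\sigma>\theta_0$, so $\sigma-c'(q^0)=h(\sigma)$. Her original margin satisfies $\pi\le\sigma q-c(q)-u$. With $B=c(q)-c(q^0)-c'(q^0)(q-q^0)$, we obtain
$$\pi-\bar\pi+B\le-h(\sigma)\,\eta'+\eta$$
almost everywhere on $\{\eta>0\}$. Log-convexity makes $\ell=-f'/f$ nonincreasing, so
$$\big(fh(\sigma)\big)'=f\,\big[(\ell(\sigma)-\ell(\theta))\,h(\sigma)-1\big]\le-f .$$
Hence $f(\pi-\bar\pi+B)\le-\Phi'$, where $\Phi=fh(\sigma)\eta\ge0$.

Since $S(\kappa)\le\theta_0$, we have $\bar u=0$ at $\theta=0$. So $\eta$ and $\Phi$ vanish at the left end of every component of $\{\eta>0\}$. Integrating from that end shows that the profit gain on the component is at least $\int Bf\,d\theta$. The moment condition makes both margins integrable, so this also holds on an unbounded component.

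The gain is strictly positive, because $\eta'=q^0-q$ cannot vanish almost everywhere on a component. Optimality therefore requires $u\ge\bar u$ for almost every type. ∎
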